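\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\taut}{taut}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
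\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\title[A zeta value formula for Noether--Lefschetz loci]{A zeta value formula for Noether--Lefschetz loci of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Principally polarized abelian varieties with a second divisor class are sorted by the characteristic polynomial $f$ of this class. We prove that the orbifold Euler characteristic of the corresponding moduli space is the value at $-1$ of the ideal zeta function of $\ZZ[x]/(f)$. This holds in every dimension, and $f$ may have repeated roots. It gives the tautological projection of all these Noether--Lefschetz cycles, including those with real multiplication by non-maximal orders. We also extend Siegel's volume formula for Hilbert modular varieties to all orders of embedding dimension at most two and to all cubic orders.
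\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and volume problem}
On a very general principally polarized complex abelian variety $(X,\theta)$ of dimension $g$, every divisor class is a multiple of $\theta$. The exceptions form the \emph{Noether--Lefschetz locus} of the moduli stack $\A_g$. By O.~Debarre and Y.~Laszlo \cite{DL}, its components are of two kinds: their general member either is not simple, or has real multiplication.

A divisor class $\eta$ amounts to a Rosati-symmetric endomorphism $\alpha$ of $X$. Its basic invariant is the characteristic polynomial
$$f(x)=\det(x-\alpha\mid T_0X)=\frac{(x\theta-\eta)^g}{g!}\in\ZZ[x],$$
which is monic with real roots. We denote by $\A_f$ the moduli stack of triples $(X,\theta,\alpha)$ with a given $f$. It is finite over $\A_g$, and every component of the Noether--Lefschetz locus is the image of a component of some $\A_f$.

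The problem is to find the orbifold Euler characteristic $\chi(\A_f)$, which is its volume up to normalization. This number controls the \emph{tautological projection} of the cycle $[\A_f]$, an analogue of the degree defined by S.~Canning, S.~Molcho, D.~Oprea and R.~Pandharipande \cite{CMOP}. They computed the projection of the product loci, and A.~Iribar L\'opez \cite{IL} computed it for all the components of the first kind.

For real multiplication, the volume is classical when the order $\ZZ[\alpha]$ is maximal, by C.~L.~Siegel \cite{Sie} and G.~Harder \cite{Har}. It is also known for $g=2$, where the $\A_f$ are unions of Humbert surfaces. G.~van der Geer \cite{vdG} expressed their degrees through Cohen's numbers $H(2,D)$, see also \cite{Bai}. These degrees enter G.~Oberdieck's recent computation of the genus $2$ Gromov--Witten invariants of the universal abelian variety \cite{Obe}.

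In higher dimension, a new difficulty appears. The homology of $X$ is a symplectic module over an order which is usually not maximal, and we have no classification of such modules. M.~Bainbridge and M.~M\"oller showed that, already for cubic orders, they produce unexpected components \cite[Appendix B]{BM}. To our knowledge, no formula for general $f$ was available.

\subsection{Zeta values and results}
Let $\zeta_f(s)$ be the sum of $[\ZZ[x]/(f):I]^{-s}$ over the ideals $I$ of finite index of $\ZZ[x]/(f)$. It extends to a meromorphic function, see Section \ref{sec-zeta}.

\begin{theom}\textbf{\ref{theo-main}}
For every monic $f\in\ZZ[x]$ of degree $g\geq1$ whose roots are all real, $\zeta_f$ is holomorphic at $-1$ and
$$\chi(\A_f)=\zeta_f(-1).$$
\end{theom}

The endomorphism $\alpha$ is always semisimple, but when $f$ has repeated roots the formula involves the \emph{non-reduced} ring $\ZZ[x]/(f)$. For instance, $f=x^g$ gives $\A_f=\A_g$ and $\zeta_f(s)=\prod_{j=1}^g\zeta(js-j+1)$, and we find Harder's value $\chi(\A_g)=\zeta(-1)\zeta(-3)\cdots\zeta(1-2g)$.

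\begin{theom}\textbf{\ref{theo-taut}}
If the distinct roots of $f$ have multiplicities $g_1,\dots,g_r$, then
$$\taut[\A_f]=\frac{\zeta_f(-1)}{\chi(\A_{g_1})\cdots\chi(\A_{g_r})}\,\taut[\A_{g_1}\times\dots\times\A_{g_r}].$$
\end{theom}

The last class is given explicitly by \cite[Theorem 6]{CMOP}. As for Humbert surfaces, these formulas concern the sum of all the components with a given $f$. They do not separate the components.

We also treat orders which are not generated by one element. Let $R$ be an order of rank $g$ in a product of totally real fields, $\A_R$ the stack of principally polarized abelian varieties of dimension $g$ with real multiplication by $R$, and $\zeta_R$ the zeta function of $R$ defined by Z.~Yun \cite{Yun}. We call $R$ \emph{planar} if all its local rings have embedding dimension at most $2$.

\begin{theom}\textbf{\ref{theo-orders}}
If $R$ is planar, then $\chi(\A_R)=\zeta_R(-1)$. If $R$ is any order of rank $3$, then
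$$\chi(\A_R)=\sum_k k^2\varphi(k)\,\zeta_{R^{(k)}}(-1),$$
where $\varphi$ is Euler's function and the sum is over the $k\geq1$ such that $R=\ZZ+kR^{(k)}$ for an order $R^{(k)}$.
\end{theom}

In particular, the first formula does not extend to all orders.

\subsection{Idea of proof}
We start from Harder's formula for maximal orders. Strong approximation then leaves, for each prime $p$, a weighted count of self-dual $p$-adic lattices, which we call a \emph{mass}. We compute it without classifying the lattices.

Assume first that $f$ has simple roots. A self-dual lattice is described by a fractional ideal $I$ and a symmetric form on $I$ with values in $\QQ_p/\ZZ_p$, which we call a \emph{twist}. This is the local version of the description of the cusps in \cite{BM}: the ideal gives the shape of a maximal degeneration, and the twist multiplies its periods by roots of unity. An averaging argument in the style of Siegel reduces the mass to the number of twists vanishing on a given $\xi\in I$. The main point is that this number is the index of the ideal generated by $\xi$ in $I$, whatever the module structure of $I$. The sum over $I$ is then a zeta value. Zeta functions of orders were related to orbital integrals on $\GL_n$ in \cite{Yun}, through their behaviour at $s=0,1$; see \cite{CC} for unitary groups. We use the functional equation proved in \cite{Yun}.

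For repeated roots, we perturb $\alpha$ by a large power of $p$ so as to separate them. The masses then become very large as real numbers, but they converge \emph{$p$-adically}, and so do the zeta values. To identify the limit, we have to normalize masses with Serre's Euler--Poincar\'e measure \cite{Ser}. The same normalization governs the leading Shalika germ on a reductive group \cite{Rog}, though we do not use germ expansions.

\subsection{Plan of the paper}
Section 2 reduces Euler characteristics to local masses, and Section 3 collects what we need about zeta functions. We compute the masses of orders in Section 4 and deal with repeated roots in Section 5. The three theorems are proved in Section 6.

\section{Abelian varieties, lattices and masses}

\subsection{Symplectic spaces}
The base field is $\QQ$ or $\QQ_p$, and lattices and orders are taken over $\ZZ$ or $\ZZ_p$ accordingly. Let $F=\prod F_i$ be a finite product of finite extensions of the base field, with maximal order $\OO=\prod\OO_i$.

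\begin{defi}
A \emph{symplectic $F$-space} is a faithful finitely generated $F$-module $V$ with a symplectic form $\omega$ over the base field such that $\omega(av,w)=\omega(v,aw)$ for all $a\in F$. For an order $R\subset\OO$, we denote by $\LL(R,V)$ the set of $R$-stable lattices in $V$ which are self-dual for $\omega$.
\end{defi}

\begin{lem}\label{lem-space}
Every symplectic $F$-space is isomorphic to some $\bigoplus F_i^{2m_i}$ with $\omega=\tr\gen{\ ,\ }$, where $\gen{\ ,\ }$ is the standard $F$-valued symplectic form. Its automorphism group is $G=\prod\Sp_{2m_i}(F_i)$.
\end{lem}

\begin{proof}
As the trace form of $F$ is non-degenerate, the rule $\tr(a\gen{v,w})=\omega(av,w)$ defines an $F$-valued form. It is $F$-bilinear, skew-symmetric and non-degenerate, so each $F_iV$ has a symplectic basis over $F_i$.
\end{proof}

We use two families of pairs $(R,V)$.
\begin{itemize}
\item To an order $R\subset F$ we attach the pair $(R,F^2)$.
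\item To a monic integral polynomial $f=\prod P_i^{m_i}$, with $P_i$ distinct and irreducible, we attach the fields $F_i$ defined by the $P_i$, the space $V=\bigoplus F_i^{2m_i}$, and the order generated by the class $\alpha$ of $x$. By Lemma \ref{lem-space}, this is the only symplectic space with a semisimple self-adjoint operator of characteristic polynomial $f^2$.
\end{itemize}

\subsection{Moduli spaces}
Take the base field $\QQ$ and assume that the $F_i$ are totally real. Let $\A(R,V)$ be the stack of principally polarized abelian varieties $X$ with an action of $R$ by symmetric endomorphisms such that $H_1(X,\QQ)\simeq V$ as an $F$-module. The action is allowed to extend to a larger order. The first family of pairs gives the stacks $\A_R$. The second gives the stacks $\A_f$, because a symmetric endomorphism is semisimple and has characteristic polynomial $f^2$ on $H_1(X,\QQ)$, see \cite[Chapter 5]{BL}.

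The $F$-linear complex structures on $V\otimes\RR$ polarized by $\omega$ form a product $\DD=\prod_i\HH_{m_i}^{[F_i:\QQ]}$ of Siegel half-spaces. Writing $\Gamma_\Lambda$ for the stabilizer of a lattice $\Lambda$ in $G$, we have
$$\A(R,V)=\bigsqcup_{\Lambda\in G\backslash\LL(R,V)}[\Gamma_\Lambda\backslash\DD],\qquad \chi(\A(R,V))=\sum_{\Lambda\in G\backslash\LL(R,V)}\chi(\Gamma_\Lambda).$$
Euler characteristics are those of stacks, so that $\chi(\A_1)=\chi(\SL_2(\ZZ))=-1/12$. Harder's formula, see \cite{Har} and \cite[\S3.7]{Ser}, reads
\begin{equation}\label{eq-harder}
\chi(\Sp_{2m}(\OO_i))=\prod_{j=1}^m\zeta_{F_i}(1-2j).
\end{equation}

\subsection{Local masses}
Take now the base field $\QQ_p$. Let $q_i$ be the size of the residue field of $F_i$, and $K=\prod\Sp_{2m_i}(\OO_i)$. We denote by $\mu_G$ the multiple of the Haar measure of $G$ such that
$$\mu_G(K)=\prod_i\prod_{j=1}^{m_i}(1-q_i^{2j-1}).$$
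This is the Euler--Poincar\'e measure of \cite{Ser}. It may be negative, and it takes non-zero rational values on compact open subgroups. It does not depend on the symplectic basis.

\begin{lem}\label{lem-finite}
The set $G\backslash\LL(R,V)$ is finite. If $R=\OO$ and $F$ is unramified, it consists of the orbit of $\bigoplus\OO_i^{2m_i}$.
\end{lem}

\begin{proof}
The $G$-orbit of an $\OO$-lattice $L$ is determined by the elementary divisors of $\gen{\ ,\ }$ on $L$. This proves the second assertion. For the first, choose $a$ with $p^a\OO\subset R$. If $\Lambda\in\LL(R,V)$ and $L=\OO\Lambda$, then $p^aL\subset\Lambda\subset L$. The dual of $L$ is contained in $L$ with index $[L:\Lambda]^2$, which is bounded. So there are finitely many orbits of $L$, and finitely many $\Lambda$ for each $L$.
\end{proof}

\begin{defi}
The \emph{mass} of $(R,V)$ is the rational number
$$M(R,V)=\sum_{\Lambda\in G\backslash\LL(R,V)}\frac1{\mu_G(G_\Lambda)},$$
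where $G_\Lambda$ is the stabilizer of $\Lambda$. For our two families, we write $M(R)$ and $M(f)$.
\end{defi}

For a pair over $\QQ$, we use a subscript $p$ for the objects attached to its completion at $p$.

\begin{prop}\label{prop-product}
For a totally real pair $(R,V)$ over $\QQ$, we have
$$\chi(\A(R,V))=\prod_i\prod_{j=1}^{m_i}\zeta_{F_i}(1-2j)\cdot\prod_p\mu_{G_p}(K_p)\,M(R_p,V_p),$$
and almost all factors of the last product are equal to $1$.
\end{prop}

\begin{proof}
The last assertion follows from Lemma \ref{lem-finite}. A lattice in $V$ is a family of lattices in the $V_p$, almost all of them standard. By strong approximation, $G$ is dense in the restricted product of the $G_p$. Hence $G\backslash\LL(R,V)=\prod_pG_p\backslash\LL(R_p,V_p)$. Density also shows that indices between congruence subgroups can be computed locally. With $\Gamma_0=\prod\Sp_{2m_i}(\OO_i)$, this gives
$$\chi(\Gamma_\Lambda)=\chi(\Gamma_0)\prod_p\frac{\mu_{G_p}(K_p)}{\mu_{G_p}(G_{p,\Lambda_p})}.$$
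We sum over $\Lambda$ and apply \eqref{eq-harder}.
\end{proof}

\section{Zeta functions of orders and polynomials}\label{sec-zeta}

\subsection{Orders}
A fractional ideal of an order $R\subset F$ is an $R$-stable lattice $I\subset F$. We write $I^\vee$ for its dual under the trace form. Over $\ZZ$ as well as over $\ZZ_p$, we set
$$\zeta_R(s)=\sum_{I\subset R^\vee}[R^\vee:I]^{-s},$$
where $I$ runs over fractional ideals. The global function is the product of the local ones. For $R=\OO$ over $\ZZ_p$, we get $\zeta_\OO(s)=\prod(1-q_i^{-s})^{-1}$.

\begin{theo}[{\cite[Theorem 2.5]{Yun}}]\label{theo-yun}
Let $R$ be an order over $\ZZ_p$. Then $\zeta_R(s)/\zeta_\OO(s)$ is a polynomial in $p^{-s}$, and $[\OO:R]^s\zeta_R(s)/\zeta_\OO(s)$ is invariant under $s\mapsto1-s$.
\end{theo}

We use it in the form
\begin{equation}\label{eq-fe}
\zeta_R(-1)=[\OO:R]^3\,\frac{\zeta_\OO(-1)}{\zeta_\OO(2)}\,\zeta_R(2).
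\end{equation}

\subsection{Polynomials}
For a monic $f\in\ZZ_p[x]$, let $Z_f(t)=\sum a_nt^n$, where $a_n$ is the number of ideals of index $p^n$ of $\ZZ_p[x]$ containing $f$. If $f\in\ZZ[x]$, the Euler factor of $\zeta_f(s)$ at $p$ is $Z_f(p^{-s})$. If $f$ is separable, then $R=\ZZ_p[x]/(f)$ is an order with $R^\vee=f'(x)^{-1}R$, so that $Z_f(p^{-s})=\zeta_R(s)$.

The following is a theorem of T.~Rossmann, applied to the companion matrix of $f$.

\begin{theo}[{\cite[Theorem A]{Ros}}]\label{theo-rossmann}
Let $f=\prod P_i^{m_i}\in\ZZ[x]$ be as above. There are rational functions $W_p\in\QQ(t)$, almost all equal to $1$, such that, Euler factor by Euler factor,
$$\zeta_f(s)=\prod_i\prod_{j=1}^{m_i}\zeta_{F_i}(js-j+1)\cdot\prod_pW_p(p^{-s}).$$
\end{theo}

The point $s=-1$ corresponds to $t=p$. There, the series $Z_f$ diverges in $\RR$ but converges in $\ZZ_p$. From now on, $Z_f(p)$ denotes its $p$-adic sum.

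\begin{lem}\label{lem-continuity}
Let $f\in\ZZ_p[x]$ be monic.
\begin{enumerate}
\item If $Z_f(t)$ is a rational function, it has no pole at $t=p$ and its value there is $Z_f(p)$.
\item If $h$ is monic and $h\equiv f$ modulo $p^N$, then $Z_h(p)\equiv Z_f(p)$ modulo $p^{N+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z_f=A/B$ with $A,B\in\QQ[t]$ coprime. Then $B(p)Z_f(p)=A(p)$ in $\QQ_p$, which forces $B(p)\neq0$ and proves (1). An ideal of index at most $p^N$ contains $p^N$, so it contains $f$ if and only if it contains $h$. This proves (2).
\end{proof}

\section{Twists and masses of orders}

In this section, $R$ is an order of rank $g$ over $\ZZ_p$, $V=F^2$ and $G=\SL_2(F)$. The form is
$$\omega((a,b),(a',b'))=\tr(ab'-a'b).$$
We give $F$ the Haar measure with $\vol(\OO)=1$, and write $|\xi|$ for the factor by which $\xi\in F^\times$ scales it. All self-dual lattices in $V$ have the same volume. Since $R^\vee\oplus R$ is one of them, this volume is $\vol(R)\vol(R^\vee)$.

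\subsection{Lattices and twists}

\begin{defi}
A \emph{twist} of a fractional ideal $I$ is a symmetric $\ZZ_p$-bilinear form $B\colon I\times I\to\QQ_p/\ZZ_p$ such that $B(rb,b')=B(b,rb')$ for all $r\in R$. Equivalently, it is an element of $\Hom_{\ZZ_p}(\Sym^2_RI,\QQ_p/\ZZ_p)$.
\end{defi}

\begin{lem}\label{lem-twist}
For $\xi\in F^\times$, the number of lattices of $\LL(R,V)$ containing $(1,0)$ and $(0,\xi)$ is
$$n(\xi)=\sum_{\xi R\subset I\subset R^\vee}\#\Sym^2_R(I/\xi R).$$
\end{lem}

\begin{proof}
Let $\Lambda\in\LL(R,V)$ and let $I$ be its projection to the second coordinate. By self-duality, $(a,0)\in\Lambda$ if and only if $a\in I^\vee$. Therefore
$$\Lambda=\{(a,b): b\in I,\ a\equiv t(b)\bmod I^\vee\}$$
for a unique $R$-linear map $t\colon I\to F/I^\vee=\Hom_{\ZZ_p}(I,\QQ_p/\ZZ_p)$.

Conversely, any pair $(I,t)$ defines an $R$-stable lattice with the same volume as $I^\vee\oplus I$. It is thus self-dual as soon as $\omega$ is integral on it, which means that $B(b,b')=\tr(t(b)b')$ is symmetric. So $\LL(R,V)$ is in bijection with the pairs $(I,B)$ of an ideal and a twist.

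The lattice contains $(1,0)$ if and only if $R\subset I^\vee$, that is $I\subset R^\vee$. It contains $(0,\xi)$ if and only if $\xi\in I$ and $B(\xi,\cdot)=0$. The last condition says that $B$ factors through the finite group $\Sym^2_R(I/\xi R)$.
\end{proof}

The multiplication $\Sym^2_RI\to I^2\subset F$ is onto, and becomes an isomorphism after inverting $p$. Its kernel $T_R(I)$ is therefore finite.

\begin{defi}
The \emph{defect} of $I$ is $\displaystyle\epsilon_R(I)=\#T_R(I)\,\frac{\vol(I^2)\vol(R)}{\vol(I)^2}$.
\end{defi}

For $\xi\in I\cap F^\times$, the group $\Sym^2_R(I/\xi R)$ is the cokernel of the map $I\to\Sym^2_RI$, $w\mapsto\xi\cdot w$. The composite $I\to I^2$ is injective, so this cokernel has order $\#T_R(I)\,[I^2:\xi I]$. Hence, for every such $\xi$,
\begin{equation}\label{eq-defect}
\#\Sym^2_R(I/\xi R)=\epsilon_R(I)\,[I:\xi R].
\end{equation}

\subsection{The mass formula}

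\begin{prop}\label{prop-mass}
For every order $R$ over $\ZZ_p$,
$$M(R)=[\OO:R]^3\,\frac{\zeta_\OO(-1)}{\zeta_\OO(2)}\sum_{I\subset R^\vee}\frac{\epsilon_R(I)}{[R^\vee:I]^2}.$$
In particular, if all the defects are $1$, then $M(R)=\zeta_R(-1)$.
\end{prop}

\begin{proof}
Outside a set of measure zero, a pair $(v,w)\in V\times V$ is uniquely written $(\gamma(1,0),\gamma(0,\xi))$ with $\gamma\in G$ and $\xi=\det(v,w)\in F^\times$. As $|\xi|^{-2}dv\,dw$ is a Haar measure on $\GL_2(F)$, we have
$$dv\,dw=|\xi|\,d\gamma\,d\xi$$
for a Haar measure $d\gamma$ on $G$. The set $\GL_2(\OO)$ has volume $\prod(1-q_i^{-1})(1-q_i^{-2})$ and $\OO^\times$ has volume $\prod(1-q_i^{-1})$. So $d\gamma$ gives $K$ the volume $\zeta_\OO(2)^{-1}$, while $\mu_G(K)=\zeta_\OO(-1)^{-1}$. It follows that
\begin{equation}\label{eq-normalize}
M(R)=\frac{\zeta_\OO(-1)}{\zeta_\OO(2)}\sum_{\Lambda\in G\backslash\LL(R,V)}\frac1{\vol(G_\Lambda,d\gamma)}.
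\end{equation}

Fix $\Lambda$, and let $n_\Lambda(\xi)$ be the number of lattices in its orbit which contain $(1,0)$ and $(0,\xi)$. The pair $(v,w)$ lies in $\Lambda\times\Lambda$ exactly when $\gamma^{-1}\Lambda$ is one of them. Thus
$$\vol(R)^2\vol(R^\vee)^2=\vol(\Lambda\times\Lambda)=\vol(G_\Lambda,d\gamma)\int_{F^\times}|\xi|\,n_\Lambda(\xi)\,d\xi.$$
We divide by $\vol(G_\Lambda,d\gamma)$ and sum over the orbits. We then use Lemma \ref{lem-twist}, formula \eqref{eq-defect}, and the equality $|\xi|\,[I:\xi R]=\vol(I)/\vol(R)$. All terms being positive, we get
\begin{align*}
\vol(R)^2\vol(R^\vee)^2\sum_\Lambda\frac1{\vol(G_\Lambda,d\gamma)}
&=\sum_{I\subset R^\vee}\epsilon_R(I)\int_{I}|\xi|\,[I:\xi R]\,d\xi\\
&=\sum_{I\subset R^\vee}\epsilon_R(I)\frac{\vol(I)^2}{\vol(R)}.
\end{align*}
Since $\vol(R)=[\OO:R]^{-1}$, the formula follows from \eqref{eq-normalize}. The last assertion is \eqref{eq-fe}.
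\end{proof}

\subsection{Computation of the defects}
The first lemma is the only one needed for the spaces $\A_f$.

\begin{lem}\label{lem-monogenic}
If $R=\ZZ_p[\alpha]$, then $\epsilon_R(I)=1$ for every $I$.
\end{lem}

\begin{proof}
Choose $\xi\in I\cap F^\times$. Consider the linear map between $\QQ_p$-vector spaces of dimension $g(g+1)/2$
$$\Phi\colon\textstyle\bigwedge^2_{\QQ_p}F\oplus F\longrightarrow\Sym^2_{\QQ_p}F,\qquad(u\wedge v,w)\longmapsto(\alpha u)\cdot v-u\cdot(\alpha v)+\xi\cdot w.$$
For any fractional ideal $J$ containing $\xi$, it sends $\bigwedge^2_{\ZZ_p}J\oplus J$ to $\Sym^2_{\ZZ_p}J$. As $\alpha$ generates $R$, the cokernel is $\Sym^2_R(J/\xi R)$.

For $J=\xi R$ this cokernel is zero, so $\Phi$ is an isomorphism between the two lattices. Now pass from $\xi R$ to $I$, and set $d=[I:\xi R]$. The source lattice grows by the index $d^{g-1}\cdot d$, and the target lattice by the index $d^{g+1}$. The cokernel thus has order $d$, and we conclude with \eqref{eq-defect}.
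\end{proof}

\begin{lem}\label{lem-planar}
If $R$ is planar, then $\epsilon_R(I)=1$ for every $I$.
\end{lem}

\begin{proof}
We may assume that $R$ is local and, after scaling, that $I\subset R$. By Cohen's structure theorem, $R$ is a quotient of a regular local ring $S$ of dimension $2$. Since $R$ is reduced of pure dimension $1$, it is a hypersurface in $S$, hence Gorenstein. Choose $\xi\in I\cap F^\times$ and put $Q=I/\xi R$, which we may assume non-zero. We have to show that $Q$ and $\Sym_S^2Q$ have the same length.

The module $Q$ is an ideal of the Artinian Gorenstein ring $R/\xi R$, so its Matlis dual is a cyclic module $S/J$, and $Q\simeq\Ext^2_S(S/J,S)$. By dualizing the Hilbert--Burch resolution of $S/J$, we present $Q$ as the cokernel of a matrix $(a_{ij})\colon S^{m+1}\to S^m$ whose maximal minors generate $J$.

Let $S'$ be the localization of $S[X_{ij}]$ at $(\mathfrak m_S,X_{ij}-a_{ij})$, let $Q'$ be the cokernel of the generic matrix $(X_{ij})$, and let $D$ be the quotient of $S'$ by its maximal minors. The ring $D$ is a domain of codimension $2$ in $S'$ \cite[Section 2]{BV}. The modules $Q'$ and $\Sym^2Q'$ have rank one over $D$. They have free resolutions of length $2$ over $S'$, namely the complexes $\mathcal C^1$ and $\mathcal C^2$ of \cite[Theorem A2.10]{Eis}. So they are maximal Cohen--Macaulay $D$-modules.

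The $X_{ij}-a_{ij}$ form a system of parameters of $D$, with quotient $S/J$. The quotient of a maximal Cohen--Macaulay module of rank one by this system has length equal to the multiplicity of the system on $D$. Our two quotients are $Q$ and $\Sym^2_SQ$, so their lengths agree.
\end{proof}

For $k\geq1$, there is at most one order $R^{(k)}$ with $R=\ZZ_p+kR^{(k)}$, since $\OO/\ZZ_p$ is torsion-free. The same holds over $\ZZ$.

\begin{lem}\label{lem-cubic}
If $R$ has rank $3$, then $\epsilon_R(I)$ is the largest power $k$ of $p$ such that $R^{(k)}$ exists and preserves $I$. Consequently,
$$M(R)=\sum_kk^2\varphi(k)\,\zeta_{R^{(k)}}(-1),$$
where $k$ runs over the powers of $p$ such that $R^{(k)}$ exists.
\end{lem}

\begin{proof}
We argue by induction on $[\OO:R]$, with three cases.
\begin{itemize}
\item Assume that $R^{(p)}$ does not exist. Then $R$ is Gorenstein \cite[Section 5]{GGS}. The local factors of $R/pR$ are Gorenstein of length at most $3$, so their maximal ideals are principal. Hence $R$ is planar and $\epsilon_R(I)=1$.
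\item Assume that $R^{(p)}$ exists and does not preserve $I$. Then some element of $R$ does not act on $I/pI$ by a scalar. Choose $\xi\in I\cap F^\times$ whose reduction is non-zero and is not an eigenvector of this element. Then $I/\xi R$ is a cyclic group, so it is isomorphic to its symmetric square, and $\epsilon_R(I)=1$ by \eqref{eq-defect}.
\item Assume that $R^{(p)}$ exists and preserves $I$. The kernel of $\Sym^2_{\ZZ_p}I\to I^2$ is free of rank $3$, and $T_R(I)$ is its quotient by the span of the $(ru)\cdot v-u\cdot(rv)$ with $r\in R$. This span is $p$ times the corresponding span for $R^{(p)}$, so $\#T_R(I)=p^3\,\#T_{R^{(p)}}(I)$. As $[R^{(p)}:R]=p^2$, we get $\epsilon_R(I)=p\,\epsilon_{R^{(p)}}(I)$.
\end{itemize}
This proves the first assertion. It can be written $\epsilon_R(I)=\sum\varphi(k)$, where the sum is over the powers $k$ of $p$ such that $R^{(k)}$ exists and preserves $I$.

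We insert this in Proposition \ref{prop-mass}. A fractional ideal of $R^{(k)}$ lies in $R^\vee$ if and only if it lies in $(R^{(k)})^\vee$, as both conditions mean that its trace is integral. Moreover $[R^{(k)}:R]=[R^\vee:(R^{(k)})^\vee]=k^2$. By \eqref{eq-fe} for $R^{(k)}$, the term indexed by $k$ is thus $\varphi(k)k^6k^{-4}\zeta_{R^{(k)}}(-1)$.
\end{proof}

\section{Deformation and repeated roots}

We still work over $\QQ_p$. A countable family of $p$-adic numbers is \emph{summable} if it tends to $0$. Its terms may then be grouped in any way.

Let $V=\bigoplus F_i^{2m_i}$, with group $G$. We split each $F_i^{2m_i}$ into $m_i$ orthogonal symplectic planes $V_{ij}$ over $F_i$. This makes $V$ a symplectic $E$-space, free of rank $2$, for the algebra $E=\prod F_i^{m_i}$. Its group is
$$H=\SL_2(E)=\prod\SL_2(F_i)^{m_i}\subset G.$$

\subsection{Two summation lemmas}
Let $\mathcal S$ be the set of all self-dual $\ZZ_p$-lattices in $V$.

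\begin{lem}\label{lem-summable}
The family of the $\mu_H(H_\Lambda)^{-1}$, for $\Lambda\in H\backslash\mathcal S$, is summable.
\end{lem}

\begin{proof}
Fix $a\geq0$ and assume that $\mu_H(H_\Lambda)^{-1}$ has valuation at most $a$. Let $\OO_E$ be the maximal order of $E$. The group $H_\Lambda$ preserves $L=\OO_E\Lambda$, so it lies in $K'=\SL(L)$. This group is conjugate to $\SL_2(\OO_E)$ under $\GL_2(E)$, which preserves the Haar measure of $H$. So $\mu_H(K')$ is a $p$-adic unit, and $[K':H_\Lambda]$ has valuation at most $a$.

Let $U$ be the kernel of the action of $K'$ on $L/pL$. It is a normal pro-$p$ subgroup. Hence $[U:U\cap H_\Lambda]$ is a power of $p$ dividing $[K':H_\Lambda]$, and it is at most $p^a$. The orbits of an element $u\in U$ on $U/(U\cap H_\Lambda)$ have $p$-power size, so $u^{p^a}\in H_\Lambda$.

Choose a basis of $L$, with elementary matrices $e_{12},e_{21}$, and take $u=1+be_{12}$ and $u=1+be_{21}$ for $b\in p\OO_E$. We find that $p^{a+1}\OO_Ee_{12}$ and $p^{a+1}\OO_Ee_{21}$ send $\Lambda$ to itself. Since $e_{12}e_{21}+e_{21}e_{12}=1$, the lattice $\Lambda$ is stable under the order $\ZZ_p+p^{2a+2}\OO_E$. By Lemma \ref{lem-finite}, this leaves finitely many $H$-orbits.
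\end{proof}

The next lemma says that $H\backslash G$ has total measure $1$, provided that we sum $p$-adically.

\begin{lem}\label{lem-one}
For every compact open subgroup $U\subset G$, the following family is summable, and
$$\sum_{\gamma\in H\backslash G/U}\frac{\mu_G(U)}{\mu_H(H\cap\gamma U\gamma^{-1})}=1\quad\text{in }\QQ_p.$$
\end{lem}

\begin{proof}
The terms are the measures of the $U$-orbits in $H\backslash G$ for the invariant measure $\mu_G/\mu_H$. If $U'$ is open and normal in $U$, each $U$-orbit splits into $U'$-orbits of equal measure, whose number divides $[U:U']$. So summability and the value of the sum are the same for $U$ and $U'$. Any two compact open subgroups are linked by a chain of such inclusions, so neither depends on $U$. Taking $U=G_\Lambda$ with $\Lambda\in\mathcal S$, summability follows from Lemma \ref{lem-summable}.

By taking for $U$ a product, we see that the sum is multiplicative in the pair $(H,G)$. We may thus assume that $F$ is a field, with residue field of size $q$, and that $G=\Sp_{2m}(F)$. We use induction on $m$, the case $m=1$ being trivial.

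Let $G'=\SL_2(F)\times\Sp_{2m-2}(F)$, and group the terms according to $G'\backslash G/U$. By induction, the lemma holds for $(H,G')$. Applied to the subgroup $G'\cap\gamma U\gamma^{-1}$, it shows that the terms inside $G'\gamma U$ add up to $\mu_G(U)/\mu_{G'}(G'\cap\gamma U\gamma^{-1})$. We take $U=K$, and it remains to add the measures of the $K$-orbits in $Y=G'\backslash G$ for $\nu=\mu_G/\mu_{G'}$.

The space $Y$ is the set of non-degenerate planes $P\subset F^{2m}$. Let $Y_n$ be the compact open subset where $\gen{e,e'}$ has valuation $n$ in $F$, for a basis $(e,e')$ of $P\cap\OO^{2m}$. If $P\in Y_0$, then $P\cap\OO^{2m}$ is an orthogonal summand of $\OO^{2m}$. So $Y_0$ is a single $K$-orbit, and
$$\nu(Y_0)=\frac{\mu_G(K)}{\mu_{G'}(K\cap G')}=\frac{1-q^{2m-1}}{1-q}.$$

The pairs $(e,e')$ with $\gen{e,e'}\neq0$ form a $\GL_2(F)$-torsor over $Y$, and the measure $|\gen{e,e'}|^{-2m}de\,de'$ is invariant under $G\times\GL_2(F)$. Up to a factor independent of $n$, the number $\nu(Y_n)$ is therefore $q^{2mn}$ times the volume of the set of pairs in $\OO^{2m}$ which have independent reductions and whose pairing has valuation $n$.

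Fix a primitive $e$. In a symplectic basis starting with $e$, we have $e'=(y_1,\dots,y_{2m})$ and $\gen{e,e'}=y_2$. For $n=0$, the admissible $e'$ have volume $1-q^{-1}$. For $n\geq1$, we also need $(y_3,\dots,y_{2m})$ to be primitive, and the volume is $q^{-n}(1-q^{-1})(1-q^{2-2m})$. Summing a geometric series in $\QQ_p$, we obtain
$$\sum_{n\geq0}\frac{\nu(Y_n)}{\nu(Y_0)}=1+(1-q^{2-2m})\sum_{n\geq1}q^{(2m-1)n}=\frac{1-q}{1-q^{2m-1}}.$$
Hence $\sum_n\nu(Y_n)=1$.
\end{proof}

\subsection{Separating the roots}

\begin{theo}\label{theo-local}
For every monic $f\in\ZZ_p[x]$ of positive degree, we have $M(f)=Z_f(p)$.
\end{theo}

\begin{proof}
If $f$ is separable, this follows from Proposition \ref{prop-mass}, Lemma \ref{lem-monogenic} and Lemma \ref{lem-continuity}(1).

In general, let $(V,\alpha)$ be attached to $f$, and let $\beta\in E$ act on the plane $V_{ij}$ by the integer $j$. Put $\alpha_N=\alpha+p^N\beta$, and let $f_N\in\ZZ_p[x]$ be its characteristic polynomial as an element of $E$. Then $f_N\equiv f$ modulo $p^N$. The roots of $f_N$ are the $\rho+jp^N$, where $\rho$ is a root of $f$ and $j$ ranges from $1$ to the multiplicity of $\rho$. They are distinct for large $N$. In that case $\QQ_p[\alpha_N]=E$, the pair attached to $f_N$ is $(\ZZ_p[\alpha_N],V)$, and its group is $H$. The separable case gives
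$$Z_{f_N}(p)=\sum_{\substack{\Lambda\in H\backslash\mathcal S\\ \alpha_N\Lambda\subset\Lambda}}\frac1{\mu_H(H_\Lambda)}.$$

Let $N$ go to infinity. The left-hand side tends to $Z_f(p)$ in $\QQ_p$ by Lemma \ref{lem-continuity}(2). For a fixed $\Lambda$ and large $N$, we have $p^N\beta\Lambda\subset\Lambda$, so that $\Lambda$ is stable under $\alpha_N$ if and only if it is stable under $\alpha$. By Lemma \ref{lem-summable}, we may pass to the limit term by term on the right-hand side. We then group the $H$-orbits into $G$-orbits and apply Lemma \ref{lem-one} with $U=G_\Lambda$. Writing $\LL=\LL(\ZZ_p[\alpha],V)$, this gives
\begin{align*}
Z_f(p)=\sum_{\Lambda\in H\backslash\LL}\frac1{\mu_H(H_\Lambda)}
&=\sum_{\Lambda\in G\backslash\LL}\ \sum_{\gamma\in H\backslash G/G_\Lambda}\frac1{\mu_H(H\cap\gamma G_\Lambda\gamma^{-1})}\\
&=\sum_{\Lambda\in G\backslash\LL}\frac1{\mu_G(G_\Lambda)}=M(f).\qedhere
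\end{align*}
\end{proof}

\begin{expl}
Take $f=x^2(x-p)$. There are two orbits of lattices: either $\Lambda$ splits along the eigenspaces, or its two parts are glued along $(\ZZ/p)^2$. A direct count gives
$$M(f)=\frac{1+(p^5-p)}{(1-p)^2(1-p^3)}.$$
On the other side, $f$ lies in $(p,x)^3$, so $Z_f(t)=1+t+(p+1)t^2+(p^2+p+1)t^3+\cdots$. Both $M(f)$ and $Z_f(p)$ are congruent to $1+p+p^2+2p^3$ modulo $p^4$.
\end{expl}

\section{Euler characteristic formula}

It remains to put the local results together.

\begin{theo}\label{theo-main}
For every monic $f\in\ZZ[x]$ of degree $g\geq1$ whose roots are all real, $\zeta_f$ is holomorphic at $-1$ and $\chi(\A_f)=\zeta_f(-1)$.
\end{theo}

\begin{proof}
Fix a prime $p$. In Theorem \ref{theo-rossmann}, we have
$$W_p(p^{-s})=Z_f(p^{-s})\prod_i\prod_{v|p}\prod_{j=1}^{m_i}\bigl(1-q_v^{\,j-1-js}\bigr),$$
where $v$ runs over the places of $F_i$ above $p$. In particular $Z_f$ is rational. At $s=-1$, the product on the right is $\mu_{G_p}(K_p)$. By Lemma \ref{lem-continuity}(1) and Theorem \ref{theo-local}, the function $W_p$ has no pole at $t=p$, and $W_p(p)$ is $\mu_{G_p}(K_p)$ times the mass of $f$ at $p$. So the formula of Theorem \ref{theo-rossmann} at $s=-1$ is the formula of Proposition \ref{prop-product}.
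\end{proof}

Let $\lambda_i$ be the Chern classes of the Hodge bundle $\EE$, extended to a smooth toroidal compactification $\overline\A_g$. For a cycle class $z$ on $\A_g$, the class $\taut(z)$ is the unique class in the subring generated by the $\lambda_i$ which has the same numbers $\int_{\overline\A_g}\overline z\,P\,\lambda_g$ as $z$, for all polynomials $P$ in the $\lambda_i$. These numbers do not depend on the extension $\overline z$ \cite{CMOP}. Brackets denote push-forwards of fundamental classes to $\A_g$.

\begin{theo}\label{theo-taut}
If the distinct roots of $f$ have multiplicities $g_1,\dots,g_r$, then
$$\taut[\A_f]=\frac{\zeta_f(-1)}{\chi(\A_{g_1})\cdots\chi(\A_{g_r})}\,\taut[\A_{g_1}\times\dots\times\A_{g_r}].$$
If the roots are simple, this reads
$$\taut[\A_f]=\frac{(-1)^{g(g-1)/2}\,\zeta_f(-1)}{\zeta(-1)\zeta(-3)\cdots\zeta(1-2g)}\,\lambda_1\cdots\lambda_{g-1}.$$
\end{theo}

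\begin{proof}
The product $\prod\A_{g_a}$ and all the components of $\A_f$ are arithmetic quotients $[\Gamma\backslash\DD]$ of the same domain $\DD=\prod\HH_{g_a}$. On each of them, $\EE$ comes from the same homogeneous Hermitian bundle, namely the sum of the Hodge bundles of the factors.

After replacing $\Gamma$ by a neat subgroup, the map to $\A_g$ extends to a smooth toroidal compactification, and $\EE$ pulls back to its canonical extension \cite{Hs}. By \cite{Mum}, a Chern number of $\EE$ on this compactification is the integral of the corresponding Chern form over $\Gamma\backslash\DD$. This form is invariant, so it is a multiple of the Euler form of $\DD$, by a constant independent of $\Gamma$. The Euler form integrates to $\chi(\Gamma)$ \cite{Har}. Hence $\taut[\Gamma\backslash\DD]/\chi(\Gamma)$ only depends on $g_1,\dots,g_r$, and the first formula follows from Theorem \ref{theo-main}.

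Assume that the roots are simple. In codimension $g(g-1)/2$, the tautological ring is spanned by $\lambda_1\cdots\lambda_{g-1}$, see \cite{CMOP}. The top Chern class of the cotangent bundle is $2^g\lambda_g$ for $\HH_1^g$, and it is $c_{\mathrm{top}}(\Sym^2\EE)=2^g\lambda_1\cdots\lambda_g$ for $\HH_g$. Therefore
$$2^g\int_{\overline\A_g}\overline{[\A_f]}\,\lambda_g=(-1)^g\chi(\A_f),\qquad 2^g\int_{\overline\A_g}\lambda_1\cdots\lambda_g=(-1)^{g(g+1)/2}\chi(\A_g).$$
The coefficient in the second formula is the quotient of these two numbers.
\end{proof}

\begin{expl}
For $g=2$ and $f$ of discriminant $D>0$, we have $\zeta_f(-1)=\zeta(-1)H(2,D)$. We recover the formula $\taut[\A_f]=-120H(2,D)\lambda_1$ of \cite{vdG}. For $D=1$, it gives $10\lambda_1$ for $\A_1\times\A_1$.
\end{expl}

\begin{theo}\label{theo-orders}
Let $R$ be an order in a product of totally real fields. If $R$ is planar, then $\chi(\A_R)=\zeta_R(-1)$. If $R$ has rank $3$, then
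$$\chi(\A_R)=\sum_kk^2\varphi(k)\,\zeta_{R^{(k)}}(-1),$$
where the sum is over the $k\geq1$ such that $R=\ZZ+kR^{(k)}$ for an order $R^{(k)}$.
\end{theo}

\begin{proof}
Proposition \ref{prop-product} and Theorem \ref{theo-yun} give two finite products
$$\chi(\A_R)=\zeta_\OO(-1)\prod_p\frac{M(R_p)}{\zeta_{\OO_p}(-1)},\qquad\zeta_R(-1)=\zeta_\OO(-1)\prod_p\frac{\zeta_{R_p}(-1)}{\zeta_{\OO_p}(-1)}.$$
If $R$ is planar, they agree by Proposition \ref{prop-mass} and Lemma \ref{lem-planar}.

If $R$ has rank $3$, we insert Lemma \ref{lem-cubic} in the first product and expand. The order $R^{(k)}$ exists if and only if $R_p^{(k_p)}$ exists for every $p$, where $k_p$ is the $p$-part of $k$, and these are then its completions. Since $k^2\varphi(k)$ is multiplicative, the second product applied to each $R^{(k)}$ gives the result.
\end{proof}

\begin{expl}
The order $R=\ZZ+p\ZZ^3$ is not planar. By \cite[Section 2]{Yun}, the quotient $\zeta_R(s)/\zeta(s)^3$ is $1+(p-2)t+t^2+(p^2-2p)t^3+p^2t^4$ with $t=p^{-s}$. Adding the term $k=p$, we find
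$$\chi(\A_R)=\zeta(-1)^3\,(p^6+p^5-2p^4+p^3+p^2-2p+1).$$
This can be checked by gluing three elliptic curves along their $p$-torsion. The product contributes $1$. Gluing two of the curves contributes $3(p^3-p)$. Gluing all three contributes the number of Lagrangian subspaces of $\FF_p^2\oplus\FF_p^2\oplus\FF_p^2$ meeting each summand trivially, which is $p(p+1)(p^2-1)^2$.
\end{expl}

\end{document}
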